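\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\bC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\dP}{\check{\mathbb P}}
\newcommand{\bM}{\mathbb M}
\newcommand{\ch}{\check h}
\newcommand{\ft}{\mathfrak t^*}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\MLdeg}{MLdeg}
\DeclareMathOperator{\Eu}{Eu}

\begin{document}

\title[Polar multiplicities and maximum likelihood degrees]{Polar multiplicities and Euler obstructions from maximum likelihood degrees in every characteristic}
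\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodriguez and Wang expressed the local Euler obstruction of a complex very affine variety as an alternating sum of removal maximum likelihood degrees. We determine each term of this sum: it is a constant of the variety minus a local polar multiplicity. This holds over any algebraically closed field, except that for the strange varieties of positive characteristic the polar multiplicity is replaced by a polar degree. We then show that the formula of Rodriguez and Wang is true in every characteristic without exception, with critical points counted without multiplicity. Over the complex numbers, we deduce that Whitney's conditions are equivalent to the constancy of a single maximum likelihood degree.
\end{abstract}

\maketitle

\section{Introduction}

The local Euler obstruction $\Eu_X(P)$ of a variety $X$ at a point $P$ was introduced by MacPherson \cite{Mac74} in his construction of Chern classes for singular varieties. L\^e and Teissier \cite{LT81} showed that it is the alternating sum of a finer sequence of invariants, the multiplicities at $P$ of the polar varieties of $X$. Much is lost in this sum. The polar multiplicities characterize Whitney's conditions \cite{Tei82}, whereas the Euler obstruction does not even separate the pinch point of the Whitney umbrella from a smooth point. Both invariants have algebraic definitions that make sense over any algebraically closed field.

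Rodriguez and Wang \cite{RW20} found a way to compute $\Eu_X(P)$ for a subvariety $X$ of a complex torus. They cut $X$ by hyperplanes through $P$, remove one more such hyperplane, and take the alternating sum of the resulting maximum likelihood degrees. Their method is implemented in \cite{Rod18} and surveyed in \cite{MRW23}. The proof uses Whitney stratifications and the relation between maximum likelihood degrees and Euler characteristics \cite{FK00,Huh13,RW17}.

This paper strengthens their theorem in two ways. First, we evaluate the terms of the sum one at a time, and find that the same computations give all of the polar multiplicities. Second, we remove the hypothesis on the ground field. This requires a different proof: in characteristic $p$ the maximum likelihood degree of a smooth variety need not be its signed Euler characteristic, and the individual terms can be far from their complex values (Example~\ref{ex:torus}). We realize the terms as the bidegrees of a single subvariety of $\bP^{N-1}\times\dP^{N-1}$ and argue by intersection theory.

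\subsection{Removal maximum likelihood degrees}
Let $\kk$ be an algebraically closed field of characteristic $p\geq0$. We view the torus $T=(\kk^*)^N$ as the complement of the coordinate hyperplanes in $\bP^N$. Let $Z\subset T$ be a locally closed subscheme of pure dimension, with smooth locus $Z_\reg$. A \emph{critical point} on $Z$ of the invariant form
$$\eta=\mu_1\frac{dz_1}{z_1}+\cdots+\mu_N\frac{dz_N}{z_N}\qquad(\mu_i\in\kk)$$
is a zero of the $1$-form $\eta|_{Z_\reg}$. The \textbf{maximum likelihood degree} (ML degree) $\MLdeg(Z)$ is the number of critical points for general $\eta$ \cite{CHKS06,HKS05}. No multiplicities are attached to these points. If $D=\{f=0\}$ is a hypersurface, then $\MLdeg(Z\setminus D)$ refers to the embedding $(z,f)$ of $Z\setminus D$ in $(\kk^*)^{N+1}$.

Throughout, $X\subsetneq T$ is a reduced closed subvariety of pure dimension $d$, with closure $\overline X\subset\bP^N$, and $P$ is any point of $T$. Excluding $X=T$ costs nothing, since $T$ can be replaced by $T\times\{1\}\subset T\times\kk^*$.

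\begin{definition}\label{def:removal}
Let $H_1,H_2,\ldots$ be general hyperplanes through $P$. As in \cite{RW20}, the \textbf{removal ML degrees} of $X$ at $P$ are $r_0(P,X)=\MLdeg(X)$ and
$$r_k(P,X)=\MLdeg\left(X\cap H_1\cap\cdots\cap H_{k-1}\setminus H_k\right)\qquad(k\geq1),$$
where the intersections are scheme-theoretic. They vanish for $k>d+1$. The \textbf{ML obstruction function} is
$$ML_X(P)=\sum_{k=0}^{d+1}(-1)^{d-k}r_k(P,X).$$
The \textbf{generic removal ML degrees} $r_k(X)$ are defined in the same way, from general hyperplanes that are not required to contain $P$.
\end{definition}

For $0\leq j\leq d$, let $\delta_j(X)$ be the degree of a general $j$-dimensional polar cycle of $\overline X$, and let $m_j(P,X)$ be its multiplicity at $P$ (see Section~\ref{sec:euler}). Thus $\delta_d(X)$ is the degree of $X$, and $m_d(P,X)$ is its multiplicity at $P$. All of these invariants, as well as $r_k$ and $\Eu_X$, are additive over the irreducible components of $X$.

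We say that an irreducible $X$ is \textbf{strange for} $P$ if the embedded tangent space at every smooth point passes through $P$, although $\overline X$ is not a cone with vertex $P$. This does not occur when $p=0$, by generic smoothness applied to the projection from $P$.

The two main theorems are as follows.

\begin{theorem}\label{thm:terms}
Let $X$ be irreducible. For every $P\in T$ and $1\leq k\leq d+1$,
$$r_k(X)-r_k(P,X)=
\begin{cases}
m_{k-1}(P,X)&\text{if $X$ is not strange for $P$,}\\
\delta_{k-1}(X)&\text{if $X$ is strange for $P$.}
\end{cases}$$
In particular, if $p=0$, then $r_k(P,X)=r_k(X)-m_{k-1}(P,X)$ for every $X$ of pure dimension and every $P\in T$.
\end{theorem}

\begin{theorem}\label{thm:euler}
In every characteristic, for every $X$ of pure dimension and every $P\in T$,
$$\Eu_X(P)=ML_X(P).$$
\end{theorem}

The construction behind these theorems also packs all of the removal ML degrees into one ML degree, and gives inequalities among them.

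\begin{theorem}\label{thm:cone}
Let $e\geq2$ be invertible in $\kk$, and let $D_e$ be a general hypersurface of degree $e$ among those that are cones with vertex $P$.
\begin{enumerate}
\item We have $\MLdeg(X\setminus D_e)=\sum_{k=1}^{d+1}r_k(P,X)\,(e-1)^{k-1}$. Consequently,
$$\Eu_X(P)\equiv(-1)^d\bigl(\MLdeg(X)-\MLdeg(X\setminus D_e)\bigr)\pmod e.$$
\item If $X$ is irreducible, then the sequence $r_1(P,X),\ldots,r_{d+1}(P,X)$ is log-concave.
\end{enumerate}
\end{theorem}

Write $q_X(P)=\MLdeg(X\setminus D_2)$ for the ML degree obtained by removing a general quadric cone with vertex $P$.

\begin{cor}\label{cor:whitney}
Let $\kk=\bC$, and let $\Sigma\subset X$ be a smooth connected locally closed subvariety of dimension less than $d$. The pair $(X_\reg,\Sigma)$ satisfies Whitney's conditions {\rm(a)} and {\rm(b)} if and only if $q_X$ is constant on $\Sigma$.
\end{cor}

In Section~\ref{sec:homotopy} we also determine the limit of every path in the homotopy algorithm of \cite{RW20}.

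\begin{remark}
For $\kk=\bC$, Theorem~\ref{thm:euler} is the main theorem of \cite{RW20}. That paper also records the case $k=d+1$ of Theorem~\ref{thm:terms}, and observes that $r_k(P,X)$ is at most its value at a general point. Maxim, Rodriguez, Wang and Wu later expressed the ML degrees of general linear sections through Chern--Mather classes \cite{MRWW1}. They also expressed the Euler obstruction at the vertex of an affine cone through linear optimization degrees \cite{MRWW2}; see \cite{STV05} for an earlier global formula of this type. These results are all over $\bC$. There, one can also approach Theorem~\ref{thm:terms} topologically, through the relation between polar multiplicities and local Euler characteristics in \cite{LT81}, but we know of no statement of it in the literature.

Two ideas in our proof have well-known sources. Shifting a conormal variety by a logarithmic form, and then letting a coefficient tend to zero, is Ginsburg's construction \cite{Gin86}, which is also used in \cite{MRWW1}. Obtaining log-concavity from the bidegrees of an irreducible variety is Huh's method \cite{Huh12,Huh13}.
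\end{remark}

If $X$ is a single point, then $r_0=r_1(X)=1$, and $r_1(P,X)$ is $0$ or $1$ according as $X=\{P\}$ or not. The theorems are immediate in this case. \emph{From now on we assume that $1\leq d\leq N-1$.}

\section{Euler obstruction function}\label{sec:euler}

This section collects classical material in a form that does not depend on the characteristic. We follow the conventions of \cite{Ful98}. Here $X$ is irreducible, and the definitions are extended additively to reducible $X$.

\subsection{Polar multiplicities}
Let $\bM=\bP^N\times\dP^N$, with homogeneous coordinates $z=(z_0,\ldots,z_N)$ and $w=(w_0,\ldots,w_N)$, and with hyperplane classes $h$ and $\ch$. We identify $w$ with the linear form $\pair wz=\sum w_iz_i$. Put
$$I=\{\pair wz=0\}\subset\bM,\qquad P^\perp=\{\pair wP=0\}\subset\dP^N.$$
The \emph{conormal variety} $C\subset I$ is the closure of the set of pairs $(z,w)$ such that $z\in X_\reg$ and the hyperplane $w$ is tangent to $X$ at $z$. It is irreducible of dimension $N-1$. All tangent spaces of $X_\reg$ pass through $P$ if and only if $C\subset\bP^N\times P^\perp$.

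Blow up $\bM$ along $\{P\}\times\dP^N$. We write $E$ for the exceptional divisor and use a tilde for strict transforms. The class $h_P=h-E$ is pulled back from the space $\bP^{N-1}$ of lines through $P$. Let $Z\subset\bM$ be a closed subscheme of pure dimension $N-1$ with no component in $\{P\}\times\dP^N$. For $0\leq j\leq N-1$, set
$$\deg_jZ=\int_Zh^j\ch^{N-1-j},\qquad \deg^P_jZ=\int_{\widetilde Z}h_P^j\ch^{N-1-j}.$$
These agree for $j=0$. Since $h\cdot E=0$, we have
\begin{equation}\label{eq:difference}
\deg_jZ-\deg_j^PZ=\int_{E\cdot\widetilde Z}(-E)^{j-1}\ch^{N-1-j}\qquad(j\geq1).
\end{equation}

\begin{definition}
Let $M\subset\dP^N$ be a general linear space of dimension $j+1$, chosen after $P$. The $j$-dimensional \textbf{polar cycle} of $\overline X$ is the pushforward of $C\cdot(\bP^N\times M)$ to $\bP^N$. Its degree is $\delta_j(X)$, and its multiplicity at $P$ is $m_j(P,X)$.
\end{definition}

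The polar cycle is $\overline X$ for $j=d$ and zero for $j>d$, and $m_0(P,X)=0$. Over $\bC$, the numbers $m_d,\ldots,m_1$ are the local polar multiplicities of \cite{LT81,Tei82}.

The preimage of a general $M$ meets both $\widetilde C$ and $E\cap\widetilde C$ properly, so intersecting with it commutes with taking strict transforms. The multiplicity at $P$ of a cycle of dimension $j\geq1$ is the degree of $E(-E)^{j-1}$ on its strict transform \cite[\S4.3]{Ful98}. Hence
\begin{equation}\label{eq:polar}
\delta_j(X)=\deg_jC,\qquad m_j(P,X)=\deg_jC-\deg_j^PC.
\end{equation}

\subsection{The formula of L\^e and Teissier}
Let $\nu\colon\widehat X\to X$ be the Nash blowup, with Nash tangent bundle $\mathcal T$. The \textbf{Euler obstruction function} is defined by
$$\Eu_X(P)=\int c(\mathcal T)\cap s\bigl(\nu^{-1}(P),\widehat X\bigr),$$
which is zero for $P\notin X$. Over $\bC$ this agrees with MacPherson's definition, by a theorem of Gonz\'alez-Sprinberg and Verdier; see \cite{GS81} and \cite[Example 4.2.9]{Ful98}. We recall the proof of the next formula \cite[Corollaire 5.1.2]{LT81}, to show that it is valid in all characteristics.

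\begin{prop}\label{prop:LT}
We have $\Eu_X(P)=\sum_{j=0}^d(-1)^{d-j}m_j(P,X)$.
\end{prop}

\begin{proof}
Let $X'$ be the blowup of $\widehat X$ along $\nu^{-1}(P)$, with exceptional divisor $E'$. On $X'$ there is an exact sequence $0\to\mathcal N\to\mathcal O^N\to\mathcal T^\vee\to0$, whose middle term is the pullback of the cotangent bundle of $T$. Over $T$, the natural map $\bP(\mathcal N)\to\widetilde C$ is proper and birational. It pulls $E$ back to the preimage of $E'$, and on this divisor $\ch=c_1(\mathcal O_{\bP(\mathcal N)}(1))$. The bundle $\mathcal N$ has rank $N-d$ and Segre class $c(\mathcal T^\vee)$. So \eqref{eq:difference} and \eqref{eq:polar} give
$$(-1)^{d-j}m_j(P,X)=\int_{E'}c_{d-j}(\mathcal T)(-E')^{j-1}\qquad(1\leq j\leq d).$$
The class $\sum_{j\geq1}(-E')^{j-1}\cap[E']$ pushes forward to $s(\nu^{-1}(P),\widehat X)$, so the formula follows by summing over $j$.
\end{proof}

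\subsection{The incidence variety}
Let $n\geq1$, and let $I_n\subset\bP^n\times\dP^n$ be the incidence variety of points and hyperplanes. We will apply the next two lemmas both to $\bM$ and to $\bP^{N-1}\times P^\perp$. Note that $P^\perp$ is the dual of the space of lines through $P$.

\begin{lemma}\label{lem:class}
The class $\pi_n=\sum_{j=0}^n(-1)^jh^j\ch^{n-j}$ has degree zero on every $n$-cycle supported on $I_n$.
\end{lemma}

\begin{proof}
Since $c(\Omega_{\bP^n}(1))=(1+h)^{-1}$, the class $\pi_n$ is the top Chern class of $\Omega_{\bP^n}(1)\boxtimes\mathcal O(1)$. The fiber of $\Omega_{\bP^n}(1)$ at $z$ is the space of linear forms vanishing at $z$. So $w$ defines a nowhere vanishing section of this bundle over $I_n$.
\end{proof}

\begin{lemma}\label{lem:moving}
Let $\rho\colon Z\to\bP^n\times\dP^n$ be a morphism from a projective scheme of pure dimension $n$, and let $Z^\circ$ be a dense open subset of $Z$ disjoint from $\rho^{-1}(I_n)$. Let $S\subset\bP^n\times\dP^n$ be an irreducible subvariety of dimension $n$ that is not contained in $I_n$. For general $\sigma\in GL_{n+1}$, the set $\rho^{-1}(\sigma S)$ is finite and contained in $Z^\circ$.
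\end{lemma}

\begin{proof}
Suppose that a connected algebraic group acts transitively on a variety $O$, and that varieties $A$ and $B$ map to $O$. For general $\sigma$, the fiber product $A\times_O\sigma B$ is empty or has dimension $\dim A+\dim B-\dim O$. This holds in every characteristic \cite[Theorem 2(i)]{Kle74}.

The group $GL_{n+1}$ has two orbits on $\bP^n\times\dP^n$, namely $I_n$ and its complement. For $Z^\circ$, the expected dimension is $0$. For $Z\setminus Z^\circ$, it is at most $(n-1)+n-2n<0$ over the open orbit, and at most $(n-1)+(n-1)-(2n-1)<0$ over $I_n$.
\end{proof}

\section{Geometric aspect of maximum likelihood degree}

All genericity conditions below are constructible. If a constructible condition on a pair $(a,b)$ holds for general $b$ whenever $a$ is general, then it holds on a dense open set of pairs. We may therefore choose the general $1$-form and the general hyperplanes in either order. The variety $X$ and the point $P$ are always fixed first.

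\subsection{Critical points are nondegenerate}
When $p=0$, the next statement is a standard consequence of generic smoothness. Generic smoothness fails for $p>0$, but the statement remains true. The proof uses the classical device of a shortest linear relation.

\begin{prop}\label{prop:sard}
Let $Z$ be a locally closed subscheme of pure dimension in a torus, and let $U\subset Z_\reg$ be a dense open subset. For a general invariant form $\eta$, the zero scheme of $\eta|_{Z_\reg}$ is finite, reduced and contained in $U$, and its cardinality is independent of $\eta$.
\end{prop}

\begin{proof}
We may assume that $Z\subset(\kk^*)^n$ is smooth and irreducible. Write covectors as $\sum\xi_i\,dz_i/z_i$. The conormal bundle of $Z$ is irreducible of dimension $n$, and the zero scheme of $\eta|_Z$ is the fiber over $\eta$ of the map $\gamma=(\xi_1,\ldots,\xi_n)$ from this bundle to $\kk^n$. The part of the bundle over $Z\setminus U$ does not dominate $\kk^n$. So it suffices to show that $\gamma$ is generically \'etale whenever it is dominant. We may assume that $p>0$.

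Let $K$ be the function field of the conormal bundle, so that $\dim_K\Omega_{K/\kk}=n$. The tautological $1$-form vanishes on a conormal bundle, and therefore
\begin{equation}\label{eq:liouville}
\sum_i\xi_i\frac{dz_i}{z_i}=0,\qquad\sum_id\xi_i\wedge\frac{dz_i}{z_i}=0.
\end{equation}
Consider the $K$-vector spaces
$$\mathcal D=\{\partial\in\operatorname{Der}_\kk K:\partial\xi_i=0\text{ for all }i\},\qquad
W=\Bigl\{c\in K^n:\sum_ic_i\,d\xi_i=0\Bigr\}.$$
Each has dimension $n$ minus the rank of $d\xi_1,\ldots,d\xi_n$. The linear map $\partial\mapsto(\partial z_i/z_i)_i$ is injective on $\mathcal D$, because the $z_i$ and $\xi_i$ generate $K$. Contracting the second identity in \eqref{eq:liouville} with $\partial$ shows that its image lies in $W$. So it is an isomorphism $\mathcal D\to W$. Contracting the first identity now gives
\begin{equation}\label{eq:relation}
\sum_ic_i\xi_i=0\qquad\text{for all }c\in W.
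\end{equation}

Suppose that $\gamma$ is not generically \'etale, so that $W\neq0$. Choose a nonzero $c\in W$ of minimal support, scaled so that one entry is $1$. Let $\partial\in\mathcal D$ satisfy $\partial z_i=c_iz_i$. The Lie derivative along $\partial$ of the relation $\sum c_i\,d\xi_i=0$ is $\sum(\partial c_i)\,d\xi_i=0$. This relation has smaller support, so $\partial c_i=0$ for all $i$. It follows that $\partial^pz_i=c_i^pz_i$. Since $\partial^p$ is again a derivation in $\mathcal D$, the vector $(c_i^p-c_i)_i$ lies in $W$. It too has smaller support than $c$, so it is zero, and $c\in\mathbb F_p^n$. By \eqref{eq:relation}, the image of $\gamma$ lies in a hyperplane. Thus $\gamma$ is not dominant.
\end{proof}

In particular, removing a subset of lower dimension does not change an ML degree. Away from $P$, general hyperplanes through $P$ cut the intersections of distinct components of $X$ in the expected dimension. Hence $r_k(P,X)$, and likewise $r_k(X)$ and $\MLdeg(X\setminus D_e)$, are additive over components. \emph{Except in the proof of Corollary~\ref{cor:whitney}, we assume in the rest of this section that $X$ is irreducible.}

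\subsection{The removal correspondence}
For $\mu\in\kk^{N+1}$, write $|\mu|=\mu_0+\cdots+\mu_N$. The invariant forms on $T$ are the forms $\sum_{i=0}^N\xi_i\,dz_i/z_i$ with $\xi$ in the space $\ft=\{\xi\in\kk^{N+1}:|\xi|=0\}$. Let $\Lambda^\circ\subset T\times\ft$ be the conormal bundle of $X_\reg$, and let $\Lambda$ be its closure in $T\times\ft$. On the complement of a hyperplane $w$, the forms that enter the definition of the ML degree are
$$\eta_{\mu,w}=\sum_{i=0}^N\mu_i\frac{dz_i}{z_i}-|\mu|\,\frac{\pair w{dz}}{\pair wz}\qquad(\mu\in\kk^{N+1}).$$

Suppose that $|\mu|\neq0$. Then $\kk^{N+1}=\ft\oplus\kk\mu$, so there is an isomorphism
$$\Phi_\mu\colon T\times\bP(\ft\oplus\kk)\longrightarrow T\times\dP^N,\qquad
(z,[\xi:s])\longmapsto(z,w),\quad w_i=\frac{s\mu_i-\xi_i}{z_i}.$$
Under it, $\pair wz=s|\mu|$. We identify $T\times\ft$ with the chart $s=1$. On this chart, $\xi$ is the value of $\eta_{\mu,w}$ at $z$.

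\begin{definition}
The \textbf{removal correspondence} $R_\mu$ is the closure of $R_\mu^\circ=\Phi_\mu(\Lambda^\circ)$ in $\bM$.
\end{definition}

The variety $R_\mu$ is irreducible of dimension $N$. The formula for $\Phi_\mu$ gives the following two properties.
\begin{itemize}
\item[(R1)] The set $R_\mu^\circ$ is smooth and open in $R_\mu$. It is the subscheme of $(X_\reg\times\dP^N)\setminus I$ defined by the vanishing of $\eta_{\mu,w}$ on the tangent space $T_zX$.
\item[(R2)] Over $T$, the variety $R_\mu$ is the projective completion of the cone $\Lambda$, and its divisor at infinity $R_\mu\cap I=\{s=0\}$ equals $C$ as a scheme. Removing the vertex section $\{\xi=0\}$ leaves the total space of a line bundle over $C|_T$. Its zero section is $\{s=0\}$, and its projection preserves $z$.
\end{itemize}

We now require the hyperplane to pass through $P$. Put
$$\Delta_\mu=R_\mu\cap(\bP^N\times P^\perp),\qquad Y_\mu^\circ=\Delta_\mu\cap R_\mu^\circ,$$
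and let $Y_\mu$ be the scheme-theoretic closure of $Y_\mu^\circ$. Normalize $z_0=P_0=1$ on $T$. There, the equation of $\Delta_\mu$ is
\begin{equation}\label{eq:Delta}
\pair wP=s\,g_\mu(z)-\sum_i\frac{\xi_iP_i}{z_i}=0,\qquad\text{where}\quad g_\mu(z)=\sum_i\frac{\mu_iP_i}{z_i}.
\end{equation}
Any given point of $\Lambda$ fails this equation for general $\mu$. So for general $\mu$, the scheme $\Delta_\mu$ is a Cartier divisor on $R_\mu$ that contains no component of $\Phi_\mu(\Lambda\setminus\Lambda^\circ)$.

On $Y_\mu^\circ$ we have $\pair wP=0\neq\pair wz$, and in particular $z\neq P$. Thus $Y_\mu^\circ$ is a dense open subset of $\widetilde Y_\mu$. Projection from $P$ gives a morphism
$$\rho\colon\widetilde Y_\mu\longrightarrow\bP^{N-1}\times P^\perp,$$
and $\rho(Y_\mu^\circ)$ is disjoint from the incidence variety.

\begin{prop}\label{prop:bidegrees}
For general $\mu$, we have
\begin{align*}
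r_k(X)&=\int_{R_\mu}h^{k-1}\ch^{N-k+1}&&(1\leq k\leq N+1),\\
r_k(P,X)&=\deg^P_{k-1}Y_\mu&&(1\leq k\leq N).
\end{align*}
\end{prop}

\begin{proof}
For the first formula, let $f_1,\ldots,f_k$ be general linear forms. For the second, let them be general among the forms vanishing at $P$. Put
$$L=\{f_1=\cdots=f_{k-1}=0\},\qquad Z=X\cap L\setminus\{f_k=0\},\qquad S=L\times\bP\bigl(\operatorname{span}(f_1,\ldots,f_k)\bigr).$$
The variety $S\subset\bM$ has dimension $N$ and class $h^{k-1}\ch^{N-k+1}$, and it is not contained in $I$. In both cases $Z$ is empty or of pure dimension $d-k+1$. Therefore $Z_\reg$ consists of the points of $Z\cap X_\reg$ at which the forms $\omega_i=d(f_i/f_k)|_X$, for $i<k$, are linearly independent.

On $S\setminus I$ we can write $w=f_k+\sum_{i<k}\lambda_if_i$. By (R1), the scheme $R_\mu^\circ\cap S$ is defined in $(Z\cap X_\reg)\times\bA^{k-1}$ by the Lagrange equations
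$$\eta_{\mu,f_k}|_X=|\mu|\sum_{i<k}\lambda_i\omega_i.$$
Over $Z_\reg$, these equations define a scheme isomorphic to the zero scheme of $\eta_{\mu,f_k}|_{Z_\reg}$. Over any other point, the set of solutions $\lambda$ is empty or infinite. Proposition~\ref{prop:sard} now shows, for general $\mu$, that
\begin{equation}\label{eq:count}
\text{if $R_\mu^\circ\cap S$ is finite, then it is reduced and has $\MLdeg(Z)$ points.}
\end{equation}

In the first case, $S$ is a general translate under $GL_{N+1}$. By Lemma~\ref{lem:moving}, the set $R_\mu\cap S$ is finite and contained in $R_\mu^\circ$. The first formula follows from \eqref{eq:count}.

In the second case, let $S_P\subset\bP^{N-1}\times P^\perp$ be the projection of $S$ from $P$. It is a product of linear spaces of total dimension $N-1$, and its class pulls back to $h_P^{k-1}\ch^{N-k}$. It is not contained in the incidence variety, and it is a general translate under $GL_N$. By Lemma~\ref{lem:moving}, the scheme $\rho^{-1}(S_P)$ is finite and contained in $Y_\mu^\circ$. Since $S\subset\bP^N\times P^\perp$, this scheme is $R_\mu^\circ\cap S$. The second formula follows from \eqref{eq:count}.
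\end{proof}

\subsection{The individual removal ML degrees}
The next lemma says that no critical points are lost to the boundary of the torus when the hyperplanes are made to pass through $P$. It needs no assumption on how $\overline X$ meets that boundary.

\begin{lemma}\label{lem:boundary}
For general $\mu$, no component of $\Delta_\mu$ lies over $\bP^N\setminus T$.
\end{lemma}

\begin{proof}
Let $A=\{\mu\in\kk^{N+1}:|\mu|\neq0\}$, and let $\mathcal R\subset A\times\bM$ be the closure of $\bigcup_\mu\{\mu\}\times R_\mu^\circ$. It is irreducible of dimension $2N+1$. The part $\mathcal B$ of $\mathcal R$ over $\bP^N\setminus T$ has dimension at most $2N$. We will show that no $2N$-dimensional component of $\mathcal B$ lies in $\{\pair wP=0\}$. Then $\mathcal B\cap\{\pair wP=0\}$ has dimension at most $2N-1$, and its general fiber over $A$ has dimension at most $N-2$. This proves the lemma, since $\{\mu\}\times R_\mu\subset\mathcal R$.

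Suppose that $\mathcal G$ is such a component. The part of $A\times C$ over $\bP^N\setminus T$ has dimension at most $(N+1)+(N-2)<2N$. So we can choose a point $(\bar\mu,\bar z,\bar w)\in\mathcal G$ that lies on no other component of $\mathcal B$ and satisfies $(\bar z,\bar w)\notin C$. It is the limit at $t=0$ of a formal arc
$$\mu(t)\in\kk[[t]]^{N+1},\qquad(z(t),\xi(t))\in\Lambda^\circ\bigl(\kk((t))\bigr),\qquad
w_i(t)=t^a\,\frac{\mu_i(t)-\xi_i(t)}{z_i(t)}.$$
Here $z(t)$ is scaled, and the integer $a$ is chosen, so that $z(t)$ and $w(t)$ are vectors of power series with nonzero constant terms $\bar z$ and $\bar w$. Let $b$ be the largest order of vanishing of a coordinate $z_i(t)$, and suppose that it is attained at $i=l$.

If $a>b$, then $t^a\mu_i(t)/z_i(t)$ vanishes at $t=0$ for every $i$. So $\bar w$ is the limit of the hyperplanes $(\xi_i(t)/z_i(t))_i$, which are tangent to $X$ at $z(t)$. This gives $(\bar z,\bar w)\in C$, a contradiction.

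Hence $a\leq b$, and $t^{-a}z_l(t)$ is a power series. Let $\kappa$ be its constant term, and let $\mathbf e_l$ be the $l$-th unit vector. For $c\in\kk$, replace $\mu_l(t)$ by $\mu_l(t)+c\,t^{-a}z_l(t)$, and keep $z(t)$, $\xi(t)$ and the other $\mu_i(t)$. This replaces $w(t)$ by $w(t)+c\,\mathbf e_l$. Taking limits, we find that
$$(\bar\mu+c\kappa\,\mathbf e_l,\ \bar z,\ \bar w+c\,\mathbf e_l)\in\mathcal B$$
for all $c$ in a cofinite subset of $\kk$ containing $0$. These points form an irreducible subset of $\mathcal B$ that contains $(\bar\mu,\bar z,\bar w)$, so they all lie in $\mathcal G$. But $\pair{\bar w+c\,\mathbf e_l}P=cP_l$ is nonzero for $c\neq0$, because $P\in T$. This contradicts the choice of $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:terms}]
Fix a general $\mu$ and omit it from the notation $R$, $\Delta$, $Y$. The complement of $R^\circ$ in $R$ is the union of $C$, of $\Phi_\mu(\Lambda\setminus\Lambda^\circ)$, and of the part of $R$ over $\bP^N\setminus T$. By Lemma~\ref{lem:boundary} and the sentences following \eqref{eq:Delta}, the only possible component of $\Delta$ in this complement is $C$. So there is an integer $\epsilon\geq0$ with
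\begin{equation}\label{eq:cycles}
[\Delta]=[Y]+\epsilon[C].
\end{equation}
The divisor $\Delta$ has class $\ch$ on $R$. Hence Proposition~\ref{prop:bidegrees} gives
\begin{equation}\label{eq:drop}
r_k(X)-r_k(P,X)=\epsilon\,\delta_{k-1}(X)+\bigl(\deg_{k-1}Y-\deg_{k-1}^PY\bigr).
\end{equation}

\emph{Case 1: some tangent space of $X_\reg$ misses $P$.} Then $C\not\subset\Delta$, so $\epsilon=0$. Put $F=E\cap\widetilde R$. Blowing up commutes with flat pullback. So by (R2), over $T$ and away from the vertex section, $\widetilde R$ is a line bundle over $\widetilde C$, and $F$ is the preimage of $E\cap\widetilde C$. It follows that $\pair wz$ vanishes on no component of $F$, and that its divisor on $\widetilde R$ over $T$ is $\widetilde C$.

The sections $\pair wz$ and $\pair wP$ agree on $F$. So $\pair wP$ also vanishes on no component of $F$, and its divisor on $\widetilde R$ has cycle $[\widetilde Y]$. By the commutativity of intersections of Cartier divisors \cite[Theorem 2.4]{Ful98}, both $E\cdot\widetilde Y$ and $E\cdot\widetilde C$ represent the class $\ch\cap[F]$. Now \eqref{eq:difference} and \eqref{eq:polar} give
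$$\deg_{k-1}Y-\deg^P_{k-1}Y=\deg_{k-1}C-\deg^P_{k-1}C=m_{k-1}(P,X).$$

\emph{Case 2: every tangent space of $X_\reg$ contains $P$.} Then $\sum\xi_iP_i/z_i$ vanishes on $\Lambda$, and \eqref{eq:Delta} becomes $s\,g_\mu(z)=0$. Since $g_\mu$ does not vanish identically on $X$, property (R2) gives $\epsilon=1$. Over $T$, the scheme $Y$ lies in $\{g_\mu=0\}$, while $g_\mu(P)=|\mu|\neq0$. So $\widetilde Y$ does not meet $E$, and \eqref{eq:drop} becomes
$$r_k(X)-r_k(P,X)=\delta_{k-1}(X).$$
This is the assertion when $X$ is strange for $P$. Otherwise $\overline X$ is a cone with vertex $P$. Its tangent spaces are then constant along the rulings, so the map $\widetilde C\to\bP^{N-1}\times P^\perp$ has fibers of positive dimension. Thus $\deg^P_{k-1}C=0$, and $\delta_{k-1}(X)=m_{k-1}(P,X)$ by \eqref{eq:polar}.
\end{proof}

\subsection{The alternating sum}
It remains to bring in $r_0$. The following degeneration takes the place of the additivity of the Euler characteristic.

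\begin{prop}\label{prop:sum}
We have $\sum_{k=0}^{d+1}(-1)^kr_k(X)=0$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:bidegrees}, we must show that $\int_{R_\mu}\pi_N=\MLdeg(X)$ for general $\mu$. Choose a general $\theta\in\ft$, and put $\mu(t)=\theta+t\,\mathbf e_0$. Then $|\mu(t)|=t$, and $\mu(t)$ is general when $t$ is general. Let $\mathcal Z\subset\bA^1\times\bM$ be the closure of $\bigcup_{t\neq0}\{t\}\times R^\circ_{\mu(t)}$. It is an irreducible variety of dimension $N+1$, and its general fiber over $\bA^1$ has cycle $[R_{\mu(t)}]$. All fibers are rationally equivalent in $\bM$, so it suffices to evaluate $\pi_N$ on the fiber $\mathcal Z_0$.

Consider the morphism
$$\Psi\colon\bA^1\times(\bM\setminus I)\longrightarrow\bP^N\times\ft,\qquad
(t,z,w)\longmapsto\left(z,\ \mu(t)-t\Bigl(\frac{z_iw_i}{\pair wz}\Bigr)_i\right).$$
For fixed $t\neq0$, it is the inverse of $\Phi_{\mu(t)}$ over $T$. So $\Psi$ maps the part of $\mathcal Z$ outside $\bA^1\times I$ into the closure $\Lambda'$ of $\Lambda^\circ$ in $\bP^N\times\ft$.

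The set $\Lambda'\setminus\Lambda^\circ$ has dimension less than $N$, so it does not meet the fiber of $\Lambda'$ over $\theta$. By Proposition~\ref{prop:sard}, this fiber is a reduced set $V\subset X_\reg$ of $\MLdeg(X)$ points. Since $\Psi(0,z,w)=(z,\theta)$, the scheme $\mathcal Z_0\setminus I$ is a closed subscheme of the reduced scheme $B=(V\times\dP^N)\setminus I$.

Conversely, $\Lambda^\circ$ is smooth of codimension $N$ in $\bP^N\times\ft$. So every component of $\Psi^{-1}(\Lambda^\circ)$ has dimension at least $N+1$. The fiber of $\Psi^{-1}(\Lambda^\circ)$ over $t=0$ is $B$, which has dimension at most $N$. Hence $B$ lies in the closure of the part where $t\neq0$, and therefore in $\mathcal Z$. Thus $\mathcal Z_0\setminus I=B$ as schemes, and
$$[\mathcal Z_0]=\sum_{v\in V}[\{v\}\times\dP^N]+(\text{a cycle supported on }I).$$
The class $\pi_N$ has degree $1$ on each $\{v\}\times\dP^N$. It has degree $0$ on the last term by Lemma~\ref{lem:class}.
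\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Since $r_0(P,X)=r_0(X)$, Proposition~\ref{prop:sum} gives
$$ML_X(P)=\sum_{j=0}^d(-1)^{d-j}\bigl(r_{j+1}(X)-r_{j+1}(P,X)\bigr).$$
If $X$ is not strange for $P$, this equals $\Eu_X(P)$ by Theorem~\ref{thm:terms} and Proposition~\ref{prop:LT}.

If $X$ is strange for $P$, it equals $\sum_j(-1)^{d-j}\delta_j(X)$. In this case the projection from $P$ maps $\widetilde C$ into the incidence variety of $\bP^{N-1}\times P^\perp$. By \eqref{eq:polar} and Lemma~\ref{lem:class},
$$\sum_{j=0}^d(-1)^j\bigl(\delta_j(X)-m_j(P,X)\bigr)=\sum_{j=0}^{N-1}(-1)^j\deg_j^PC=0.$$
So Proposition~\ref{prop:LT} again completes the proof.
\end{proof}

\subsection{Cones, log-concavity and Whitney's conditions}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
(1) Let $G$ be a form of degree $e$ in the variables $z_i-P_iz_0$, $1\leq i\leq N$, that defines a smooth hypersurface in $\bP^{N-1}$. By Euler's identity, the partial derivatives of $G$ have no common zero in $\bP^{N-1}$. So the gradient of $G$ is a morphism $\bP^{N-1}\to P^\perp$. Its graph $S_G$ is smooth and, again by Euler's identity, is not contained in the incidence variety. This graph is a pullback of the diagonal of $P^\perp\times P^\perp$. Hence
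$$\rho^*[S_G]=\sum_{j=0}^{N-1}(e-1)^jh_P^j\ch^{N-1-j}.$$
The translates of $S_G$ under $GL_N$ are the graphs belonging to the translates of $G$. So by Lemma~\ref{lem:moving}, the scheme $\rho^{-1}(S_G)$ is finite and contained in $Y_\mu^\circ$ for general $G$.

The ML degree of $X\setminus\{G=0\}$ is defined by the forms
$$\sum_{i=0}^N\mu_i\frac{dz_i}{z_i}-\frac{|\mu|}e\cdot\frac{dG}G.$$
If $w$ is the gradient of $G$ at $z$, then $\pair wz=eG(z)$, so this form agrees with $\eta_{\mu,w}$ at $z$. By (R1), its zero scheme on $X_\reg\setminus\{G=0\}$ is isomorphic to $\rho^{-1}(S_G)$. This scheme is reduced by Proposition~\ref{prop:sard}. Thus
$$\MLdeg(X\setminus D_e)=\sum_j(e-1)^j\deg_j^PY_\mu,$$
and the first formula follows from Proposition~\ref{prop:bidegrees}. Reducing it modulo $e$ and applying Theorem~\ref{thm:euler} gives the congruence.

(2) We may assume that $d\geq2$. We claim that $Y_\mu$ is irreducible for general $\mu$. The fiber of $Y_\mu^\circ$ over $z\in X_\reg$ is cut out of the conormal space by the affine-linear equation $\sum\xi_iP_i/z_i=g_\mu(z)$. Let $U\subset X_\reg$ be the open set where the tangent space misses $P$.

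Suppose that $U\neq\emptyset$. Over $U$, the scheme $Y_\mu^\circ$ is a bundle of affine spaces. Over $X_\reg\setminus U$, a fiber is nonempty only where $g_\mu=0$, and for general $\mu$ this locus has dimension at most $d-2$. That part of $Y_\mu^\circ$ has dimension at most $N-2$, so it contains no component.

If $U=\emptyset$, then $Y_\mu^\circ$ is a vector bundle over $X_\reg\cap\{g_\mu=0\}$. The automorphism $z\mapsto z^{-1}$ of $T$ turns this base into a general hyperplane section of an irreducible variety of dimension at least $2$. It is irreducible by Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou83}. This proves the claim.

For nef classes $\alpha,\beta$ on an irreducible projective variety of dimension $n$, the numbers $\int\alpha^j\beta^{n-j}$ form a log-concave sequence. These are the Khovanskii--Teissier inequalities, which hold in every characteristic \cite[\S1.6]{Laz04}. Apply them to $h_P$ and $\ch$ on the support of $\widetilde Y_\mu$, and use Proposition~\ref{prop:bidegrees}.
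\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:whitney}]
Teissier's theorem \cite[Chapter V, Th\'eor\`eme 1.2]{Tei82} states that $(X_\reg,\Sigma)$ satisfies Whitney's conditions at a point of $\Sigma$ if and only if all of the functions $m_j(\cdot,X)$ are constant on $\Sigma$ near that point. By Theorems~\ref{thm:terms} and~\ref{thm:cone},
$$q_X(P)=\sum_{k=1}^{d+1}r_k(X)-\sum_{j=0}^dm_j(P,X).$$
Nondegenerate critical points on transverse sections persist under small changes of the hyperplanes and of the form. So each $r_k(\cdot,X)$ is lower semicontinuous in the classical topology, and by Theorem~\ref{thm:terms} each $m_j(\cdot,X)$ is upper semicontinuous. A sum of upper semicontinuous integer-valued functions is locally constant only if each summand is. The corollary follows, since $\Sigma$ is connected.
\end{proof}

\section{Algorithms and examples}

\subsection{Algorithm for computing polar multiplicities}
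Suppose that no component of $X$ is strange for $P$, as is automatic in characteristic zero.
\begin{itemize}
\item Input: equations for $X$, and a point $P\in T$.
\item Output: $m_1(P,X),\ldots,m_d(P,X)$ and $\Eu_X(P)$.
\item Procedure:
\begin{enumerate}
\item Compute $r_2(X),\ldots,r_{d+1}(X)$. This step does not depend on $P$.
\item Compute $r_2(P,X),\ldots,r_{d+1}(P,X)$.
\item Return the differences $m_j=r_{j+1}(X)-r_{j+1}(P,X)$ and the sum $\sum_{j=1}^d(-1)^{d-j}m_j$.
\end{enumerate}
\end{itemize}

\begin{proof}[Proof of correctness]
Apply Theorem~\ref{thm:terms} to each component, and use Proposition~\ref{prop:LT} together with $m_0(P,X)=0$.
\end{proof}

The terms $r_0$ and $r_1$, which are the ML degrees of $d$-dimensional varieties, are not needed. The second step can also be replaced by a single ML degree. Indeed, suppose that $e$ is invertible in $\kk$ and that $e-1>r_k(X)$ for all $k\geq1$. Since $0\leq r_k(P,X)\leq r_k(X)$, Theorem~\ref{thm:cone} shows that $r_1(P,X),\ldots,r_{d+1}(P,X)$ are the digits of $\MLdeg(X\setminus D_e)$ in base $e-1$. We do not claim that this is faster.

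\subsection{Illustrative examples}

\begin{example}
Let $X\subset(\bC^*)^3$ be the Whitney umbrella $(z_1-1)^2=(z_2-1)^2(z_3-1)$. The removal ML degrees below were computed in \cite[Section 3]{Rod18}. By Theorem~\ref{thm:terms}, the first row gives the numbers $r_k(X)$, and the other columns follow from our theorems.
$$
\begin{array}{l|cccc|cc|cc}
P&r_0&r_1&r_2&r_3&m_1&m_2&\Eu_X&q_X\\
\hline
\text{outside }X&3&10&10&3&0&0&0&23\\
\text{smooth point}&3&10&10&2&0&1&1&22\\
\text{general singular point}&3&10&10&1&0&2&2&21\\
\text{pinch point}&3&10&9&1&1&2&1&20
\end{array}
$$
The Euler obstruction takes the same value at the pinch point as at a smooth point. The level sets of $q_X$ on $X$ are exactly the three Whitney strata.
\end{example}

\begin{example}\label{ex:torus}
Let $p>0$, and let $X=\{(x^p,xy,y)\}\subset(\kk^*)^3$. This is a smooth subtorus of degree $p+1$, so $r_0(X)=0$ and $r_3(X)=p+1$. A general hyperplane $H$ cuts out the zero set of $f=a_0+a_1x^p+y(a_2x+a_3)$. The critical points of $\alpha\,dx/x+\beta\,dy/y+u\,df/f$ are given by
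$$\alpha f+ua_2xy=0,\qquad\beta f+uy(a_2x+a_3)=0.$$
These imply $\beta a_2x=\alpha(a_2x+a_3)$, which determines $x$, and then they determine $y$. So $r_1(X)=1$. The curve $X\cap H$ is a projective line with four points removed. After removing a second hyperplane, a general form on it has $p+4$ simple poles and $p+2$ zeros. Therefore
$$(r_0,r_1,r_2,r_3)(X)=(0,\,1,\,p+2,\,p+1).$$
The complex surface with the same parametrization has $(0,\,p+1,\,2p+2,\,p+1)$ instead. Moreover, the smooth surface $X\setminus H$ has ML degree $1$ but $\ell$-adic Euler characteristic $2$. So the theorem of \cite{Huh13} that equates these numbers over $\bC$ fails here. Nevertheless, for $P\in X$ we get $ML_X(P)=0-1+(p+2)-p=1$.
\end{example}

\begin{example}
The strange case of Theorem~\ref{thm:terms} occurs for every $p>0$. Let $X\subset(\kk^*)^2$ be the smooth curve parametrized by $(1+x,\,1+x^{p+1})$, and let $P=(1,1)$. All tangent lines of $X$ pass through $P$.

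A general line through $P$ cuts out the zero scheme of $f=x(a+bx^p)$, and $df/f=dx/x$ adds only one pole. So $r_1(P,X)=r_0+1$. Away from $P$, the line meets $X$ in one nonreduced point, so $r_2(P,X)=0$. A general line meets $X$ transversally in $p+1$ points, so $r_1(X)=r_0+p+1$ and $r_2(X)=p+1$. The two differences are $\delta_0=p$ and $\delta_1=p+1$, whereas $m_0=0$ and $m_1=1$. Still,
$$ML_X(P)=-r_0+(r_0+1)-0=1=\Eu_X(P).$$
Passing to the reduced intersection would give $r_2(P,X)=1$ and the wrong value $0$. So the intersections in Definition~\ref{def:removal} must be taken as schemes.
\end{example}

\subsection{Homotopy continuation}\label{sec:homotopy}
Let $\kk=\bC$. The numerical method of \cite{RW20,Rod18} solves the critical equations once for general hyperplanes, and then moves the hyperplanes until they pass through $P$. Some solution paths fail to end at critical points. We show that all of these paths end at $P$.

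\begin{prop}
Fix $1\leq k\leq d+1$, a general $\mu$, and general linear forms $f_1,\ldots,f_k$ vanishing at $P$. Let $f_i(t)$, for $t\in[0,1]$, be continuous paths of linear forms with $f_i(1)=f_i$. Assume that for $t<1$ the form $\eta_{\mu,f_k(t)}$ has exactly $r_k(X)$ critical points on
$$X\cap\{f_1(t)=\cdots=f_{k-1}(t)=0\}\setminus\{f_k(t)=0\},$$
and that this scheme has the expected dimension. As $t\to1$, exactly $m_{k-1}(P,X)$ of the critical points converge to $P$. The others converge bijectively to the $r_k(P,X)$ critical points at $t=1$. In particular, none of them tends to $\bP^N\setminus T$ or to a singular point of $X$ other than $P$.
\end{prop}

\begin{proof}
Let $S(t)$ be the product of linear spaces attached to the $f_i(t)$ in the proof of Proposition~\ref{prop:bidegrees}, and let $R$ be the union of the removal correspondences of the components of $X$. Each critical point at time $t$ lifts uniquely to $R\cap S(t)$.

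We claim that, away from $z=P$, the set $R\cap S(1)$ consists of $r_k(P,X)$ transverse intersection points, lying over the critical points at $t=1$. It suffices to check this for irreducible $X$. We have $R\cap S(1)=\Delta_\mu\cap S(1)$, and the proof of Proposition~\ref{prop:bidegrees} gives the claim for the part $Y_\mu$ of $\Delta_\mu$. By \eqref{eq:cycles}, the only other possible component is $C$. In characteristic zero it occurs only when $\overline X$ is a cone with vertex $P$. Then the image of $\widetilde C$ in $I_{N-1}$ has dimension at most $N-2$, and so does $S_P\cap I_{N-1}$. Since $\dim I_{N-1}=2N-3$, these two sets are disjoint by Kleiman's theorem, as stated in the proof of Lemma~\ref{lem:moving}. This proves the claim.

The variety $R$ is compact, and every accumulation point of $R\cap S(t)$ as $t\to1$ lies in $R\cap S(1)$. By the implicit function theorem, each transverse point is the limit of exactly one of the lifted critical points. The remaining $r_k(X)-r_k(P,X)$ critical points therefore converge to $P$. Their number is $m_{k-1}(P,X)$ by Theorem~\ref{thm:terms}.
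\end{proof}

\end{document}
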